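\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\title[Self-embeddings without foundation or choice]{Anti-foundation and elementary self-embeddings of the universe without choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFA}{\mathrm{ZFA}}
\newcommand{\GB}{\mathrm{GB}}
\newcommand{\ZFf}{\mathrm{ZF}^{-\mathrm f}}
\newcommand{\ZFCf}{\mathrm{ZFC}^{-\mathrm f}}
\newcommand{\GBf}{\mathrm{GB}^{-\mathrm f}}
\newcommand{\GBCf}{\mathrm{GBC}^{-\mathrm f}}
\newcommand{\AFA}{\mathrm{AFA}}
\newcommand{\SAFA}{\mathrm{SAFA}}
\newcommand{\FAFA}{\mathrm{FAFA}}
\newcommand{\BAFA}{\mathrm{BAFA}}
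\newcommand{\IE}{\mathrm{IE}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\ACWO}{\mathrm{AC}_{\mathrm{WO}}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
If $\ZF$ is consistent, then the anti-foundation axioms of Scott and of Finsler are each consistent with a definable nontrivial elementary embedding of the universe into itself, even in the presence of $\DC_\kappa$ and choice for all well-ordered families. Under Aczel's axiom, a nontrivial elementary self-embedding exists just in case the well-founded sets have a Reinhardt embedding. This answers a question of Daghighi, Golshani, Hamkins and Je\v r\'abek.
\end{abstract}

\maketitle

\noindent Kunen \cite{Kun71} proved from the axiom of choice that the well-founded universe admits no nontrivial elementary embedding into itself. Daghighi, Golshani, Hamkins and Je\v r\'abek \cite[theorem 13]{DGHJ} showed that foundation can be weakened here to \emph{isomorphism extensionality} $\IE$, the principle that isomorphic sets are equal. Kunen's theorem therefore holds under Aczel's anti-foundation axiom $\AFA$, Scott's axiom $\SAFA$ and Finsler's axiom $\FAFA$. Their proof needs choice, and they asked \cite[question 15]{DGHJ} whether, once choice is dropped, a nontrivial self-embedding is consistent with $\AFA$ or with a similar theory extending $\IE$. One could of course try to obtain it from a \emph{Reinhardt embedding}, a nontrivial elementary self-embedding of the well-founded sets, whose consistency is a long-standing problem. Their suggestion was that ill-founded sets might provide another source of embeddings.

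We shall show that they do. Every model of $\ZF$ is the well-founded part of a model of $\SAFA$, and also of a model of $\FAFA$, having a nontrivial elementary self-embedding that is definable from a parameter and fixes every well-founded set (theorem \ref{Theorem.Main}). No large cardinals are involved. We can moreover have dependent choice of any prescribed length together with choice for all well-ordered families (theorem \ref{Theorem.Choice}), so these principles cannot replace choice in the theorem of \cite{DGHJ}. Aczel's axiom behaves in the opposite way. Under $\AFA$ the self-embeddings of the universe correspond exactly to those of its well-founded part (theorem \ref{Theorem.AFA}). Thus the answer for $\AFA$ is negative for definable embeddings, while for arbitrary classes the question is equivalent to the consistency of a Reinhardt embedding, which we do not decide. Our method also strengthens \cite[theorem 11]{DGHJ}, the construction with full choice of a universe having a nontrivial elementary self-embedding but no nontrivial automorphism, by making the embedding definable (theorem \ref{Theorem.Rigid}).

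The embeddings come from the left distributive law. Laver \cite{Lav92} showed that a nontrivial elementary embedding $V_\lambda\to V_\lambda$ generates a free left distributive algebra, and Dehornoy \cite{Deh94} proved without large cardinals that this algebra is linearly ordered by iterated left division. We go in the reverse direction, from Dehornoy's theorem to an embedding of a universe of sets. The closest work on the algebraic side is that of Cramer, Ho, Miller Edwards and Trang \cite{CHMT}, who use large cardinals to extend the free algebra to one whose left translations are elementary, and ask whether their hypotheses can be removed. Theorem \ref{Theorem.Algebra} gives an extension with elementary left translations in $\ZFC$. On the set-theoretic side, Chen and Ju \cite{CJ} have used the ordered Mostowski model to show that under $\IE$ a set need not be equinumerous with any well-founded set.

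\section{Anti-foundation without choice}

As in \cite{DGHJ}, the superscript in $\ZFf$ and $\GBf$ indicates that foundation is omitted, while collection is retained, and $\WF$ is the class of well-founded sets. By $\ZFA$ we mean set theory with foundation and a set of atoms, and a set is \emph{pure} if there are no atoms in its transitive closure.

A \emph{graph} $\Gamma$ is a set of nodes with a binary relation, read as ``is a child of.'' For a node $u$, let $\Gamma u$ be the subgraph of nodes reached from $u$ by passing finitely often to a child, with $u$ as its distinguished point. Structures of this form are \emph{accessible pointed graphs}. The \emph{canonical picture} of a set $x$ is $\seq{\TC(\{x\}),\in,x}$, and $\IE$ says that a set is determined by the isomorphism type of its canonical picture. The \emph{unfolding} of $\Gamma u$ is the tree of finite paths $\seq{u,u_1,\dots,u_n}$ in which each node is a child of the one before. A \emph{bisimulation} is a relation such that, whenever two nodes are related, each child of either one is related to a child of the other.

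We use three equivalence relations on accessible pointed graphs, following Aczel \cite{Acz88}. Put $P\sim_AQ$ if some bisimulation relates the two points, and $P\sim_SQ$ if the unfoldings are isomorphic. Let $P^*$ be obtained by adding a new node with the same children as the point of $P$, and taking the part accessible from this new node, and put $P\sim_FQ$ if $P^*\cong Q^*$. Each of these relations is \emph{regular}, meaning that:
\begin{enumerate}
\item[(R1)] $\sim$ is an equivalence relation containing isomorphism.
\item[(R2)] If $\Gamma u\sim\Delta v$, then for every child $u'$ of $u$ there is a child $v'$ of $v$ with $\Gamma u'\sim\Delta v'$.
\item[(R3)] If $u$ and $v$ have the same children in $\Gamma$, then $\Gamma u\sim\Gamma v$.
\end{enumerate}
A graph $\Gamma$ is \emph{$\sim$-extensional} if $\Gamma u\sim\Gamma v$ implies $u=v$. Since $P$ and $P^*$ have isomorphic unfoldings, every $\sim_S$-extensional graph is $\sim_F$-extensional. The axiom $\AFA^\sim$ states that the canonical pictures are, up to isomorphism, exactly the $\sim$-extensional accessible pointed graphs. It implies $\IE$, as one sees from the picture of a pair $\{x,y\}$. The three relations give $\AFA$, $\SAFA$ and $\FAFA$, respectively.

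The other familiar forms of these axioms follow without choice. By factoring a graph by its largest bisimulation, we see under $\AFA$ that it has a unique \emph{decoration}, a map $d$ with $d(u)=\{d(v):v\text{ is a child of }u\}$. A graph is $\sim_F$-extensional just in case it is extensional and the graphs $\Gamma u$ are pairwise non-isomorphic. Finally, $\SAFA$ implies that the unfoldings of canonical pictures are, up to isomorphism, exactly the rigid trees. Indeed, a nontrivial automorphism of such an unfolding would send some node to a sibling, contrary to $\sim_S$-extensionality. Conversely, given a rigid tree, identify nodes whose subtrees are isomorphic. No two siblings are identified, so each subtree is isomorphic to the unfolding of the quotient at the corresponding node, and the quotient is $\sim_S$-extensional.

We shall need Aczel's model construction in a universe with atoms and without choice, so let us check that it works there. A class with a relation $E$ is \emph{full} if each of its subsets is the set of $E$-predecessors of one of its elements.

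\begin{theorem}\label{Theorem.Universe}
Work in $\ZFA$, and let $\sim$ be one of $\sim_A$, $\sim_S$, $\sim_F$. There is a full set-like model $\seq{N,E}$ of $\ZFf+\AFA^\sim$, definable without parameters, whose well-founded part is definably isomorphic to the class of pure sets. For every $\sim$-extensional graph $\Gamma$ there is an injection $d_\Gamma\colon\Gamma\to N$ definable from $\Gamma$.
\end{theorem}

\begin{proof}
First, if $P$ and $Q$ are $\sim$-extensional and $P\sim Q$, then $P\cong Q$. By (R2) and induction along paths, the relation $Pu\sim Qv$ relates each node of either graph to some node of the other. It is a bijection by $\sim$-extensionality, and it preserves edges by (R2).

Let $N$ consist of the isomorphism types $[P]$ of $\sim$-extensional accessible pointed graphs, a type being represented by the set of its members of least rank. Put $[Q]\mathrel E[P]$ if $Q\cong Pu$ for a child $u$ of the point of $P$. If $\Gamma$ is $\sim$-extensional, then $d_\Gamma(u)=[\Gamma u]$ is injective, and it maps the children of $u$ onto the $E$-predecessors of $d_\Gamma(u)$. So $E$ is set-like, and the part $Nx$ of $N$ accessible from $x=[P]$ is isomorphic to $P$. By the first paragraph, $Nx\sim Ny$ implies $x=y$. In particular $E$ is extensional, by (R3).

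For fullness, let $X\of N$ be a set. Form $\Gamma$ by adding to $\bigcup_{x\in X}Nx$ a new node $u$ whose children are the elements of $X$. If $\Gamma$ is $\sim$-extensional, then $X$ is the set of predecessors of $d_\Gamma(u)$. If not, then $\Gamma u\sim Ny$ for an old node $y$, and by (R2) the set of predecessors of $y$ is $X$.

The canonical picture of a pure set is $\sim$-extensional, by (R2) and $\in$-induction. Sending a pure set to the type of its picture is therefore an embedding into $N$. By the Mostowski collapse its range consists of the $x$ for which $Nx$ is well-founded, and by fullness these are the well-founded sets in the sense of $N$.

Now $\ZFf$ holds in $N$ as in Rieger's theorem \cite{Rie57}. We have extensionality, and the copy of $\omega$ gives infinity. For pairing, union, power set, separation and collection, the axioms of the ambient universe provide a subset of $N$ with the required members, and fullness turns it into an element of $N$.

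Fullness also shows that the subsets of a set of $N$, the sequences from it, and the relations and functions between two such sets, are the same in $N$ as in the ambient universe, up to the evident translation. Accessibility, isomorphism and $\sim$ are therefore absolute to $N$. The canonical pictures of $N$ are the graphs $Nx$, which are $\sim$-extensional, and every $\sim$-extensional $P$ is isomorphic to $N[P]$. So $N$ satisfies $\AFA^\sim$.
\end{proof}

\section{Meta-mathematical conventions}

We treat elementarity as in \cite[section 2]{DGHJ}. When an embedding is given to us, it is a class of $\GBf$, and we assume only that it is $\Sigma_1$-elementary. When we assert that an embedding is elementary, we mean the scheme saying that it preserves each formula in the language $\{\in\}$. Assertions that a class is a model of a theory are likewise schemes.

\emph{Definable} allows set parameters unless we say otherwise. A definable embedding may be used freely in separation and collection, and a model of $\ZFf$ with its definable classes is a model of $\GBf$. Our examples therefore serve for both theories.

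We use two facts about universes satisfying foundation, neither of which needs choice (see \cite{HKP12} for both). By Gaifman's lemma, a self-embedding which is $\Sigma_1$-elementary, or which is $\Delta_0$-elementary and cofinal, is elementary. By Suzuki's theorem \cite{Suz99}, no nontrivial elementary self-embedding is definable.

\section{Aczel's axiom and the well-founded sets}

The route proposed at the end of \cite{DGHJ} was to find a model of $\AFA$ in which some canonical picture has no copy in $\WF$. There is no such model. This follows from the standard ordinal approximations to bisimilarity (see, for example, \cite{BM96}), and it determines the self-embeddings completely.

\begin{theorem}\label{Theorem.AFA}
Work in $\GBf+\AFA$.
\begin{enumerate}
\item The canonical picture of every set is isomorphic to a pointed graph belonging to $\WF$.
\item Every $\Sigma_1$-elementary $k\colon\WF\to\WF$ extends to an elementary embedding $\bar k\colon V\to V$.
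\item If $j\colon V\to V$ is $\Sigma_1$-elementary, then $k=j\restrict\WF$ is an elementary embedding of $\WF$ into itself, and $j=\bar k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $t$ be a transitive set. By recursion on the ordinal $\alpha$, define for all $x\in t$
$$x^\alpha=\{\seq{\beta,y^\beta}:\beta<\alpha,\ y\in x\}.$$
By induction, $x^\alpha\in\WF$. Write $x\equiv_\alpha y$ if $x^\alpha=y^\alpha$. These relations form a decreasing sequence of subsets of $t\times t$, so by Hartogs' theorem there is $\alpha$ for which $\equiv_\alpha$ and $\equiv_{\alpha+1}$ coincide. If $x\equiv_\alpha y$, then $x^{\alpha+1}=y^{\alpha+1}$, and hence $\{u^\alpha:u\in x\}=\{v^\alpha:v\in y\}$. So $\equiv_\alpha$ is a bisimulation, and by $\AFA$ it is equality. Thus $x\mapsto x^\alpha$ is an injection of $t$ into $\WF$, along which we may copy the membership relation.

(2) For a pointed graph $P\in\WF$, let $|P|$ be the value of its decoration at the point. By (1), every set has this form. We have $|P|=|Q|$ just in case the points are bisimilar, and $|P|\in|Q|$ just in case the point of $P$ is bisimilar to a child of the point of $Q$. Both conditions are expressible in $\WF$, which contains all relations between $P$ and $Q$. So every formula $\phi$ has a translation $\phi'$ such that
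$$\phi(|P_1|,\dots,|P_n|)\quad\text{if and only if}\quad\WF\models\phi'(P_1,\dots,P_n).$$
Since $k$ is elementary by Gaifman's lemma, the map $\bar k(|P|)=|k(P)|$ is well defined and elementary. It extends $k$, because $k$ sends the canonical picture of $x\in\WF$ to that of $k(x)$.

(3) Being an ordinal is a $\Pi_1$ property, and so is being the sequence $\seq{V_\beta:\beta\le\alpha}$ for a given ordinal $\alpha$. Hence $j$ maps ordinals to ordinals, $j(\alpha)\ge\alpha$, and $j(V_\alpha)=V_{j(\alpha)}$. So $k$ is a cofinal $\Delta_0$-elementary map of $\WF$ into itself, and therefore elementary. If $d$ decorates $P\in\WF$, then $j(d)$ decorates $k(P)$, since this is a $\Delta_0$ assertion. Thus $j(|P|)=|k(P)|$.
\end{proof}

\begin{corollary}
The theory $\ZFf+\AFA$ proves that no nontrivial $\Sigma_1$-elementary self-embedding of the universe is definable. The theory $\GBf+\AFA$ with a nontrivial elementary self-embedding is equiconsistent with $\GB$ with a Reinhardt embedding.
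\end{corollary}

\begin{proof}
If $j$ is definable from $|P|$, then by the translation above $j\restrict\WF$ is definable in $\WF$ from $P$. It is trivial by Suzuki's theorem, and hence so is $j$.

If $j$ is any nontrivial elementary self-embedding, then $\WF$ with its subclasses is a model of $\GB$ in which $j\restrict\WF$ is a Reinhardt embedding. Conversely, in a model of $\GB$ with a Reinhardt embedding, apply theorem \ref{Theorem.Universe} to $\sim_A$, with no atoms. Then $N$ with its subclasses is a model of $\GBf+\AFA$, and the embedding of its well-founded part extends by theorem \ref{Theorem.AFA}.
\end{proof}

\section{Left translations that are locally automorphisms}

For the other two axioms we shall use a permutation model. We want a non-surjective map on the atoms which belongs to the model, and yet agrees on every support with one of the permutations. We also need enough rigidity to tell the atoms apart by trees. The following definition collects what is required.

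Let $A$ be a nonempty set with a binary operation $*$, and let a group $G$ act on it by automorphisms. Write $G_s$ for the stabilizer of $s$, and say that $s$ \emph{supports} $t$ if $G_s\of G_t$. We call $\seq{A,*,G}$ a \emph{translation system} if:
\begin{enumerate}
\item[(T1)] $G$ acts transitively on $A$.
\item[(T2)] Any two elements of $A$ have a common support.
\item[(T3)] For all $a,s,t\in A$ there is $\pi\in G$ with $\pi s=a*s$ and $\pi t=a*t$.
\item[(T4)] Distinct elements of $A$ have distinct stabilizers.
\item[(T5)] $a\notin a*A$ for all $a$, and $a*A\ne b*A$ whenever $a\ne b$.
\end{enumerate}
Here $a*A$ is the range of the \emph{left translation} $L_a(x)=a*x$. Condition (T3) alone has two consequences that we shall use repeatedly:
\begin{gather}
\text{if $\pi s=a*s$ and $s$ supports $t$, then $\pi t=a*t$;}\label{eq.agree}\\
\text{if $s\in a*A$ and $s$ supports $t$, then $t\in a*A$.}\label{eq.range}
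\end{gather}
For \eqref{eq.agree}, take $\rho\in G$ agreeing with $L_a$ on $s$ and $t$. Then $\rho^{-1}\pi$ fixes $s$, and hence $t$. For \eqref{eq.range}, write $s=a*z$ and take $\pi\in G$ with $\pi z=s$. Then $z$ supports $\pi^{-1}t$, so $t=a*\pi^{-1}t$ by \eqref{eq.agree}.

An operation is \emph{left distributive} if $a*(b*c)=(a*b)*(a*c)$, that is, if the left translations are endomorphisms. In any such algebra, write $a<b$ if
$$b=(\cdots((a*c_1)*c_2)\cdots)*c_n$$
for some $n\ge1$ and some elements $c_1,\dots,c_n$. Homomorphisms preserve this relation. We use Dehornoy's theorem \cite{Deh94}, proved in $\ZFC$, that \emph{$<$ is a strict linear order on the free left distributive algebra $F$ on one generator}.

\begin{theorem}\label{Theorem.Algebra}
Work in $\ZFC$. There is a translation system $\seq{A,*,G}$ in which $A$ is countable and every element of $A$ generates a free left distributive algebra.
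\end{theorem}

\begin{proof}
Every endomorphism of $F$ preserves a strict linear order, and so is injective. Any term $w(x)$ in one variable can be written as
$$u_1(x)*(u_2(x)*\cdots*(u_k(x)*x)\cdots),\qquad k\ge0.$$
So for each $a\in F$ there is an embedding $m\colon F\to F$ with $m(a)=w(a)$, namely $m=L_{u_1(a)}\circ\dots\circ L_{u_k(a)}$. Regarding $m$ as an inclusion, we have extended $F$ to another copy of $F$ in which the given element $a$ has the form $w(t)$. By the usual bookkeeping, we obtain a chain $F_0\of F_1\of\cdots$ of copies of $F$, whose union $A$ has the following property:
\begin{equation}\label{eq.divisible}
\text{for all $a\in A$ and all terms $w$, there is $t\in A$ with $w(t)=a$.}
\end{equation}
Let $G$ be the automorphism group of $A$, and write $F(s)$ for the subalgebra generated by $s$. Any finitely many elements lie in a single $F_n$. Hence they lie in a single $F(s)$, and $<$ is a strict linear order on $A$. The homomorphism $F\to A$ sending the generator to $s$ preserves $<$, so $F(s)$ is free on $s$.

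For $s,t\in A$, let $i_{s,t}\colon F(s)\to F(t)$ be the isomorphism sending $s$ to $t$. Given $x\in A$, choose $s'$ with $s,x\in F(s')$, say $s=w(s')$, and by \eqref{eq.divisible} choose $t'$ with $t=w(t')$. Then $i_{s',t'}$ extends $i_{s,t}$ and has $x$ in its domain. By symmetry these maps form a back-and-forth system, and since $A$ is countable, each extends to an automorphism. This proves (T1).

If $s,t\in F(r)$, then $r$ supports both, giving (T2). An automorphism sending $r$ to $a*r$ agrees with the endomorphism $L_a$ on all of $F(r)$, giving (T3).

For (T4), suppose that $t<s$. Then $s\in c*A$ for some $c\ge t$, by the definition of the order. All elements of $c*A$ exceed $c$, so $t\notin c*A$, and by \eqref{eq.range} $s$ does not support $t$. For (T5), we have $a\notin a*A$ by irreflexivity. If $a<b$, then $a*c\le b$ for some $c$, and this element of $a*A$ is not in $b*A$.
\end{proof}

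The translations of this algebra agree with automorphisms on finite sets, so they are elementary. Note also that being a translation system is a first-order property of the two-sorted structure consisting of the algebra, the group and the action. Applying the theorem in $L$, we therefore obtain a translation system in $\ZF$ alone.

\section{Self-embeddings under the axioms of Scott and Finsler}

We now come to the main result.

\begin{theorem}\label{Theorem.Main}
Work in $\ZF$, and let $T$ be either $\SAFA$ or $\FAFA$. There is a class model $N$ of $\ZFf+T$, whose well-founded part is isomorphic to $V$, with a nontrivial elementary embedding $j\colon N\to N$ that is definable in $N$ and fixes every well-founded set. The parameter defining $j$ is an ultrafilter, and $j$ is isomorphic to the corresponding ultrapower embedding of $N$.
\end{theorem}

\begin{proof}
Fix any translation system $\seq{A,*,G}$. Let $V(A)$ be the usual model of $\ZFA$ built in $V$ over a set of atoms in bijection with $A$, and transfer the operation and the action to the atoms, which we again call $A$. The action of $G$ extends to $V(A)$. An atom $s$ \emph{supports} an object $x$ if $G_s$ fixes $x$, and $x$ is \emph{invariant} if $G$ fixes $x$. Let $M$ be the class of objects that hereditarily have a support.

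By (T2) the groups $G_s$ form a base for a normal filter of subgroups. So $M$ is a permutation model, and it satisfies $\ZFA$ \cite[theorem 4.1]{Jec73}; the proof of this does not use choice. It contains all the pure sets, and $G$ acts on it by automorphisms. Any finitely many elements of $M$ have a common support.

For $a\in A$ define $j_a\colon M\to M$ by
$$j_a(x)=\pi x,\quad\text{where $s$ supports $x$, $\pi\in G$ and $\pi s=a*s$.}$$

\begin{sublemma}\label{Lemma.Embedding}
The map $j_a$ is a well-defined elementary embedding. It extends $L_a$ and fixes every invariant element of $M$. Moreover, $\rho j_a(x)=j_{\rho a}(\rho x)$ for all $\rho\in G$.
\end{sublemma}

\begin{proof}
Given two choices $s,\pi$ and $s',\pi'$, take $\tau\in G$ agreeing with $L_a$ on $s$ and $s'$. Then $\pi x=\tau x=\pi'x$. By taking a common support, we see that on any finitely many objects $j_a$ agrees with a single automorphism of $M$, and so it is elementary. The second assertion is immediate from the definition. The last holds because $\rho s$ supports $\rho x$, and $\rho\pi\rho^{-1}$ sends $\rho s$ to $\rho a*\rho s$.
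\end{proof}

Fix $a\in A$ and write $j=j_a$. Since $j(A)=A$, the set
$$U_a=\{Y\in M:Y\of A\text{ and }a\in j(Y)\}$$
is an ultrafilter on the subsets of $A$ in $M$. By lemma \ref{Lemma.Embedding} we have $\rho U_a=U_{\rho a}$, so $U_a$ is supported by $a$ and belongs to $M$.

\begin{sublemma}\label{Lemma.Ultrapower}
Let $X\in M$ be a nonempty set, and form the ultrapower $X^A/U_a$ in $M$. The map $[f]\mapsto j(f)(a)$ belongs to $M$ and is a bijection of this ultrapower with $j(X)$. It sends the class of the constant function with value $x$ to $j(x)$, and the ultrapower of any relation $R\in M$ on $X$ to $j(R)$.
\end{sublemma}

\begin{proof}
By elementarity, $\{q:R(f_1(q),\dots,f_n(q))\}\in U_a$ just in case $j(R)$ holds of $j(f_1)(a),\dots,j(f_n)(a)$. This applies also to equality, so the map is well defined and injective and respects relations. The claim about constants is clear. By lemma \ref{Lemma.Embedding}, any common support of $a$ and $X$ supports the map.

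It remains to prove surjectivity. Let $y\in j(X)$ have support $t$. By (T1),
$$\Phi=\{\seq{\pi t,\pi y}:\pi\in G\}$$
is an invariant function with domain $A$. The left translations are injective by (T3), so in $M$ we may define a function on $A$ by
$$f(q)=\begin{cases}\Phi(z)&\text{if $q*z=t$,}\\ \emptyset&\text{if $t\notin q*A$.}\end{cases}$$
Since $j$ fixes $\Phi$ and $*$, the function $j(f)$ has the same definition with $j(t)=a*t$ in place of $t$. Therefore $j(f)(a)=\Phi(t)=y$. As $y\in j(X)$, the set of $q$ with $f(q)\in X$ is in $U_a$, and outside this set we may redefine $f$ to take a fixed value in $X$.
\end{proof}

We next represent the atoms by pairwise non-isomorphic trees. Index all the maps $A\to A$ that commute with $G$ as $w_\xi$, for $\xi$ in a pure set $\Lambda$. The indexed family is invariant, so it belongs to $M$. For atoms $s$ and $t$,
\begin{equation}\label{eq.support}
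\text{$s$ supports $t$ if and only if $t=w_\xi(s)$ for some $\xi\in\Lambda$.}
\end{equation}
Indeed, if $s$ supports $t$, then $\pi s\mapsto\pi t$ is such a map by (T1), and the converse is clear.

Let $\Gamma\in M$ be the invariant graph with the following three kinds of nodes.
\begin{enumerate}
\item The \emph{pure} nodes are the elements of $\TC(\Lambda)$. Their children are their members.
\item The \emph{pair} nodes are the pairs $\seq{\xi,t}\in\Lambda\times A$. The children of $\seq{\xi,t}$ are $\xi$ and $t$.
\item The remaining nodes are the atoms. The children of an atom $b$ are the pairs $\seq{\xi,t}$ with $w_\xi(t)=b$.
\end{enumerate}

\begin{sublemma}\label{Lemma.Trees}
In $M$, the graph $\Gamma$ is $\sim_S$-extensional, and hence also $\sim_F$-extensional.
\end{sublemma}

\begin{proof}
Write $T_u$ for the unfolding of $\Gamma u$. If an isomorphism of unfoldings sends a path ending in $u$ to a path ending in $v$, then it induces an isomorphism $T_u\cong T_v$.

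The kind of a node can be read from its unfolding. Since the identity is one of the maps $w_\xi$, every atom lies on a cycle of length two. So the pure nodes are exactly those from which there is no infinite path, and the pair nodes are the other nodes that have a pure child. Pure nodes with isomorphic unfoldings are equal, by $\in$-induction. Consequently, an isomorphism $T_{\seq{\xi,s}}\cong T_{\seq{\eta,t}}$ forces $\xi=\eta$ and induces an isomorphism $T_s\cong T_t$. It therefore suffices to distinguish the atoms. We make the following claim.

\begin{quote}
Suppose that $b,c\in A$, that $s$ supports an isomorphism $h\colon T_b\to T_c$, and that $b=w_\xi(s)$. Then $c=w_\xi(t)$ for some atom $t$ such that $s$ supports both $t$ and an isomorphism $T_s\to T_t$.
\end{quote}
To see this, consider the path $\seq{b,\seq{\xi,s},s}$ in $T_b$. By the previous paragraph, its image under $h$ has the form $\seq{c,\seq{\xi,t},t}$, and so $c=w_\xi(t)$. The group $G_s$ fixes both $h$ and the first path. Hence it fixes the second path and the induced isomorphism $T_s\to T_t$, which proves the claim.

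Now let $h\colon T_b\to T_c$ be any isomorphism in $M$, where $b,c\in A$. Choose a common support $s$ of $h$ and $b$, and by \eqref{eq.support} write $b=w_\xi(s)$. Let $t$ be given by the claim, so that $c=w_\xi(t)$. Since $s$ supports $t$, we have $t=w_\zeta(s)$ for some $\zeta$. Apply the claim again, this time to the inverse isomorphism $T_t\to T_s$, which is also supported by $s$. We obtain an atom $u$, supported by $s$, with $s=w_\zeta(u)$. By \eqref{eq.support}, $u$ supports $s$ as well, and so $u=s$ by (T4). Thus $t=w_\zeta(s)=w_\zeta(u)=s$, and $c=w_\xi(t)=w_\xi(s)=b$.
\end{proof}

Let $\seq{N,E}$ be the model of $\ZFf+T$ obtained by applying theorem \ref{Theorem.Universe} inside $M$. Since it is definable in $M$ without parameters, $j$ restricts to an elementary embedding of $N$ into itself. The well-founded part of $N$ is isomorphic to the pure sets by a map definable without parameters, so it is a copy of $V$ and is fixed pointwise by $j$.

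By lemma \ref{Lemma.Trees} we have an invariant injection $d=d_\Gamma\colon\Gamma\to N$. Since $a*a\ne a$ by (T5),
$$j(d(a))=d(a*a)\ne d(a),$$
and so $j$ is nontrivial on $N$.

It remains to define $j$ inside $N$. By fullness, $d[A]$ is the extension of a set of $N$, and $d$ carries $U_a$ to an ultrafilter $\hat U_a$ of $N$ on that set. Again by fullness, ultrapowers by $\hat U_a$ computed in $N$ are isomorphic in $M$ to the corresponding ultrapowers by $U_a$. For $x\in N$, lemma \ref{Lemma.Ultrapower} provides an isomorphism in $M$ between the ultrapower of the pointed graph $Nx$ and $j(Nx)=Nj(x)$. Isomorphism is absolute between $M$ and $N$, and $N$ satisfies $\IE$. So the following holds in $N$:
\begin{quote}
$j(x)$ is the unique set whose canonical picture is isomorphic to the ultrapower by $\hat U_a$ of the canonical picture of $x$.
\end{quote}
This defines $j$ from $\hat U_a$.

Finally, every $y\in N$ lies in an invariant subset $X=j(X)$ of $N$, namely its $G$-orbit. Lemma \ref{Lemma.Ultrapower} thus shows that $[f]\mapsto j(f)(a)$ is an isomorphism of the ultrapower of all of $N$ onto $N$, carrying the ultrapower embedding to $j$.
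\end{proof}

\begin{corollary}
Each of the theories $\ZFf+\SAFA$, $\ZFf+\FAFA$, $\GBf+\SAFA$ and $\GBf+\FAFA$, together with a definable nontrivial elementary embedding $j\colon V\to V$, is equiconsistent with $\ZF$, and is conservative over $\ZF$ for first-order assertions about the well-founded sets.
\end{corollary}

The parameter cannot be eliminated. If an elementary $j$ is definable from a parameter that it fixes, then $j$ preserves the property of belonging to the range of $j$. Since $j(x)$ has this property, so does $x$. Thus $j$ is an automorphism, and under $\IE$ it is the identity.

\begin{remark}\rm
The map $b\mapsto\hat U_b$ is invariant, so $j_a(\hat U_b)=\hat U_{a*b}$. In other words, the result of applying $j_a$ to the class $j_b$ of $N$ is $j_{a*b}$. Distinct atoms give distinct embeddings of $N$, by (T5). If we start from the system of theorem \ref{Theorem.Algebra}, then $j$ therefore generates a free left distributive algebra under application. So Laver's representation of this algebra by elementary embeddings has a counterpart in a theory equiconsistent with $\ZF$.
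\end{remark}

\section{Self-embeddings and choice principles}

Let us now see how much choice can be retained. We write $\ACWO$ for the assertion that every well-orderable family of nonempty sets has a choice function, and $\DC_\kappa$ for the principle of dependent choices of length $\kappa$. The assertion that $\DC_\kappa$ holds for all $\kappa$ is equivalent to $\AC$, under which the argument of \cite[theorem 13]{DGHJ} excludes our embeddings. We shall show that no single instance does so, even with the help of $\ACWO$.

\begin{theorem}\label{Theorem.Choice}
Let $\kappa$ be an infinite cardinal, and let $T$ be either $\SAFA$ or $\FAFA$.
\begin{enumerate}
\item If $V\models\ZFC$, then the model $N$ of theorem \ref{Theorem.Main} can be taken to satisfy $\DC_\kappa$.
\item If $V\models\ZFC+\mathrm{GCH}$, then $V$ has a symmetric extension, with no new $\kappa$-sequences of ordinals, over which the model $N$ of theorem \ref{Theorem.Main} can be taken to satisfy $\DC_\kappa+\ACWO$.
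\end{enumerate}
\end{theorem}

\begin{proof}
The proof of theorem \ref{Theorem.Main} works for an arbitrary translation system, so we look for systems in which large sets have common supports. We use the familiar iterated ultrapower along a linear order, which goes back to Gaifman.

\begin{sublemma}\label{Lemma.Iteration}
Work in $\ZF$, and let $I$ be a nonempty linear order with no largest element. There is a translation system $\seq{A_I,*,G_I}$ with elements $s_i$, for $i\in I$, such that each element of $A_I$ is supported by $s_i$ for all sufficiently large $i$.
\end{sublemma}

\begin{proof}
In $L$, fix a system $\mathfrak A=\seq{A,*,G}$ as in theorem \ref{Theorem.Algebra} and a nonprincipal ultrafilter $D$ on $\omega$. By countability and (T2), there is $s\colon\omega\to A$ in $L$ such that each element of $A$ is supported by $s(n)$ for all but finitely many $n$.

Consider the formal expressions $f(i_1,\dots,i_m)$, where $i_1<\dots<i_m$ in $I$ and $f\in L$ maps $\omega^m$ into one of the two sorts of $\mathfrak A$. Given a formula $\phi$ with such expressions as arguments, list all the indices occurring in it as $i_1<\dots<i_n$, and replace each $i_k$ by a numerical variable $x_k$. Declare $\phi$ true if
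$$\forall^Dx_1\cdots\forall^Dx_n\quad\mathfrak A\models\phi,$$
where $\forall^D$ means ``for $D$-almost all.'' The sets being measured belong to $L$, and listing additional unused indices does not change the truth value.

The atomic formulas define a structure $\seq{A_I,*,G_I}$ on the expressions modulo equality. By induction on formulas, truth in this structure agrees with the truth just declared. The Boolean steps hold because $D$ is an ultrafilter, and the existential step because Skolem functions for $\mathfrak A$ exist in $L$. So the structure is elementarily equivalent to $\mathfrak A$, and is a translation system.

Let $s_i$ be the class of the expression $s(i)$. If $i>i_m$, then $s_i$ supports the element $f(i_1,\dots,i_m)$ of $A_I$, since the variable corresponding to $i$ is quantified innermost.
\end{proof}

Build $M$ and $N$ from this system. Suppose that $\theta$ is an ordinal, that $V$ satisfies choice for families indexed by $\theta$, and that every $\theta$-sequence in $I$ is bounded above. Then $M$ is closed under $\theta$-sequences in $V(A_I)$. Indeed, given $x_\xi\in M$ for $\xi<\theta$, choose $i_\xi$ such that $s_i$ supports $x_\xi$ for all $i\ge i_\xi$. If $i$ bounds these indices, then $s_i$ supports the whole sequence.

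Each of $\DC_\kappa$ and $\ACWO$ passes from $V$ to $V(A_I)$, where every set is equinumerous with a pure set. It then passes to $M$, provided that $M$ is closed under sequences of the relevant lengths, and from $M$ to $N$ by fullness. So statement (1) follows by taking $I=\kappa^+$, and statement (2) follows from the next lemma. Its proof adapts a standard way of obtaining $\ACWO$, in which all witnesses are moved into a single support (compare \cite[chapter 8]{Jec73}).

\begin{sublemma}
Assume $\ZFC+\mathrm{GCH}$. There is a symmetric extension with no new $\kappa$-sequences of ordinals that satisfies $\ZF+\DC_\kappa+\ACWO$, and has a nonempty linear order $I$ with no largest element in which every sequence indexed by an ordinal is bounded above.
\end{sublemma}

\begin{proof}
Let $\mu=\kappa^+$, and let $Q$ be the saturated dense linear order without endpoints of size $\mu$. Order $J=\mu^+\times Q$ lexicographically, and let $J_\alpha=\alpha\times Q$. Since $Q$ is homogeneous, each point outside $J_\alpha$ is moved by an automorphism of $J$ fixing $J_\alpha$ pointwise.

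For $\alpha\le\beta<\mu^+$, the order $[\alpha,\beta]\times Q$ is again saturated of size $\mu$. Indeed, subsets $X<Y$ of size less than $\mu$ are separated by a point of $\{\gamma\}\times Q$, where $\gamma$ is the least first coordinate occurring in $Y$, or $\gamma=\beta$ if $Y$ is empty. So this order is isomorphic to $Q$. Since also $J\setminus J_{\beta+1}\cong J\setminus J_{\alpha+1}$, some automorphism of $J$ fixes $J_\alpha$ pointwise and maps $J_{\beta+1}$ onto $J_{\alpha+1}$.

Force with the partial functions from $J\times\mu\times\mu$ to $2$ of size less than $\mu$, adding distinct sets $c_{i,\nu}\of\mu$ for $\seq{i,\nu}\in J\times\mu$. Let $H$ be the group of permutations of $J\times\mu$ of the form $\seq{i,\nu}\mapsto\seq{\sigma i,\tau_i\nu}$, where $\sigma$ is an automorphism of $J$ and each $\tau_i$ is a permutation of $\mu$. We say that such a permutation \emph{lies over} $\sigma$. Let $H_\alpha$ be the pointwise stabilizer of $J_\alpha\times\mu$. The groups $H_\alpha$, for $\alpha<\mu^+$, generate a normal filter, and we let $W$ be the resulting symmetric extension. We shall use the following observation.
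\begin{quote}
If $\sigma$ fixes $J_\alpha$ pointwise and $p$ is a condition, then there is $\pi\in H_\alpha$ lying over $\sigma$ such that $\pi p$ is compatible with $p$.
\end{quote}
For this, let $Z\of\mu$ be the set of second coordinates occurring in the domain of $p$. For $i\notin J_\alpha$, let $\tau_i$ move $Z$ to a set disjoint from $Z$. The domains of $p$ and $\pi p$ then meet only over $J_\alpha$, where the two conditions agree.

The forcing is closed under descending $\kappa$-sequences, so it adds no $\kappa$-sequences of ordinals. For the same reason, any $\kappa$-sequence of elements of $W$ in the generic extension is given by a ground-model sequence of hereditarily symmetric names. A single $H_\alpha$ fixes all these names, and so the sequence is in $W$. Hence $W\models\DC_\kappa$.

Let $R_i=\{c_{i,\nu}:\nu<\mu\}$, and order $I=\{R_i:i\in J\}$ according to the indices. If $\pi$ lies over $\sigma$, then it sends the canonical name $\dot R_i$ to $\dot R_{\sigma i}$. Thus $I$ and its order are in $W$. Suppose that $\dot f$ is fixed by $H_\alpha$, and that $p$ forces $\dot f$ to be a function with $\dot f(\check\xi)=\dot R_i$, where $i\notin J_\alpha$. Apply the observation to some $\sigma$ fixing $J_\alpha$ pointwise and moving $i$. Then $p\cup\pi p$ forces $\dot R_i=\dot R_{\sigma i}$, which is impossible. So every ordinal-indexed sequence in $I$ that belongs to $W$ takes its values in some $\{R_i:i\in J_\alpha\}$, and is bounded.

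For $\ACWO$, let $X\in W$ be a sequence of nonempty sets of ordinal length $\theta$, with a name $\dot X$ fixed by $H_\alpha$. Call a hereditarily symmetric name \emph{good} if it is fixed by $H_{\alpha+1}$. Suppose that $p\Vdash\dot y\in\dot X(\check\xi)$, where $\dot y$ is hereditarily symmetric, say fixed by $H_{\beta+1}$ with $\beta\ge\alpha$. Apply the observation to some $\sigma$ fixing $J_\alpha$ pointwise and mapping $J_{\beta+1}$ onto $J_{\alpha+1}$. Then $\pi\dot y$ is good, since $\pi H_{\beta+1}\pi^{-1}=H_{\alpha+1}$, and $p\cup\pi p\Vdash\pi\dot y\in\dot X(\check\xi)$. By density, for each $\xi<\theta$ some condition in the generic filter forces a good name into $\dot X(\check\xi)$.

In the ground model, choose one such good name for each condition and each $\xi<\theta$ for which there is one, and enumerate the chosen names. The canonical name for the sequence of their values is fixed by $H_{\alpha+1}$. So in $W$ there is a well-ordered set meeting every $X(\xi)$, and this yields a choice function.
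\end{proof}

This completes the proof of theorem \ref{Theorem.Choice}.
\end{proof}

With full choice we must give up $\IE$, but the universe as a whole can still be rigid. This was shown in \cite[theorem 11]{DGHJ} by equipping a model with a specially chosen family of classes. A translation system allows us to use only the definable classes.

\begin{theorem}\label{Theorem.Rigid}
If $\ZF$ is consistent, then there is a model of $\ZFCf$ having a definable nontrivial elementary self-embedding, but no definable nontrivial automorphism.
\end{theorem}

\begin{proof}
We work in $\GBCf$ with Boffa's axiom $\BAFA$, a theory equiconsistent with $\ZF$, and use the coding method of \cite[theorems 11 and 12]{DGHJ}. Carry out lemma \ref{Lemma.Iteration} in $\WF$ with $I=\Ord$, using Scott's trick for the quotient. This gives a class-sized translation system $\seq{A,*,G}$ in which every subset of $A$ has a common support. By \eqref{eq.agree}, each $L_a$ agrees with an element of $G$ on any given subset of $A$.

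Using $\BAFA$ and global choice, identify $A$ with a class of Quine atoms $a=\{a\}$, and fix for all $a,b\in A$ a two-element set
$$r_{a,b}=\{r_{a,b},\seq{a,b,a*b}\}.$$
Let $K$ be the cumulative hierarchy over the transitive closure of the class of these sets. It is full and transitive, so it satisfies $\ZFCf$. Its only self-membered sets are the elements of $A$ and the sets $r_{a,b}$. Hence $A$, $*$ and the map $\seq{a,b}\mapsto r_{a,b}$ are definable in $K$ without parameters.

Membership between distinct elements of $K$ is well-founded. So every injective endomorphism $e$ of $\seq{A,*}$ extends recursively to a map $\bar e$ on $K$, with $\bar e(r_{a,b})=r_{ea,eb}$, and $\bar e(x)=\{\bar e(y):y\in x\}$ when $x\notin x$. The value $\bar e(x)$ depends only on the restriction of $e$ to the set $A\cap\TC(\{x\})$. For $\pi\in G$, the map $\bar\pi$ is an automorphism of $K$. Thus $\bar L_a$ agrees with an automorphism on each finite tuple, and is elementary. It is nontrivial by (T5), and it is definable in $K$ from $a$.

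Suppose now that $\sigma$ is an automorphism of $K$ definable in $K$ from $p$. It restricts to an automorphism of $\seq{A,*}$. Let $s$ support every element of $A\cap\TC(\{p\})$. For $\pi\in G_s$, the map $\bar\pi$ fixes $p$, and so it commutes with $\sigma$.

We claim that $\sigma q=q$ whenever $s\in q*A$. Write $s=q*s'$, and consider any $y=q*y'$. Let $t'$ be a common support of $s'$ and $y'$, and take $\pi\in G$ with $\pi t'=q*t'$. By \eqref{eq.agree} we have $\pi s'=s$ and $\pi y'=y$, so $q*t'$ supports both $s$ and $y$. It therefore supports $\sigma y$ and $\sigma^{-1}y$, and these lie in $q*A$ by \eqref{eq.range}. Thus $\sigma q*A=\sigma[q*A]=q*A$, and the claim follows from (T5).

Given any $x\in A$, take $\pi\in G$ with $\pi x=x*x$ and $\pi s=x*s$, and let $q=\pi^{-1}x$. Then $q*q=x$ and $s=q*\pi^{-1}s$. So $\sigma$ fixes $q$, and hence $x$. It follows that $\sigma$ fixes every $r_{a,b}$, and by induction it is the identity.
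\end{proof}

Theorem \ref{Theorem.Choice} concerns choices made along well-orders. Our arguments leave open what happens under the Boolean prime ideal theorem, which is a choice principle of a different kind.

\begin{question}
Does the consistency of $\ZF$ imply that $\ZFf+\IE$ is consistent with the Boolean prime ideal theorem together with a definable nontrivial elementary self-embedding of the universe?
\end{question}

\end{document}
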